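\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\An}{\mathbf{A}_n}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The laws of independent conjunction and disjunction]{The Laws of Independent Conjunction and Disjunction Have No Finite Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{product} $xy$, the \emph{coproduct} $x+y-xy$ and the negation $1-x$ compute the probabilities of conjunctions, disjunctions and complements of independent events. On the lattice $[0,1]$ they form the \emph{product De Morgan triple}, one of the three basic algebras of truth values in fuzzy logic.

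The identities of the other two, the minimum triple and the \L ukasiewicz triple, were finitely axiomatized in the 1950s. We show that this is impossible for the product triple. No set of valid identities in a bounded number of variables implies all the identities of product and coproduct, even if it may also use negation, minimum, maximum, tests for the values $0$ and $1$, and arbitrary real constants. The proof rests on a family of cyclic identities whose factorizations can be classified completely.

By a second method we show that the triples of all strict Frank t-norms, of the Hamacher t-norms with positive parameter and of all strict Acz\'el--Alsina t-norms have no finite basis. In contrast, two inequalities in two variables characterize the product triple among all strict triples.
\end{abstract}

\maketitle

\section{Introduction}

If two independent events have probabilities $x$ and $y$, then both occur with probability $x\cdot y$, and at least one occurs with probability
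\[
x\oplus y \;=\; 1-(1-x)(1-y)\;=\;x+y-xy .
\]
We call these operations \emph{product} and \emph{coproduct}. A term built from them describes a series--parallel network. Each occurrence of a variable is a separate, independent component, the variable names its type, and the value of the term is the reliability of the network \cite{BP75}. Two terms are equal as functions when the two networks are equally reliable, whatever the reliabilities of the types. The same identities are those satisfied by multiplication and the circle operation in all commutative rings.

In fuzzy logic these operations are studied together with $\min$, $\max$ and $\neg x=1-x$. The resulting algebra is a \emph{De Morgan triple}, that is, the lattice $[0,1]$ with a t-norm, an involutive negation and the dual t-conorm. The varieties generated by such triples were investigated by Gehrke, Walker and Walker \cite{GWW03,GWW05}. Esteva and Godo \cite{EG} survey the problem of finding equations that define the variety generated by a given triple. For two of the three basic t-norms, with negation $1-x$, the answer is classical and finite: the minimum gives Kleene algebras \cite{Kalman58} and the \L ukasiewicz t-norm gives MV-algebras \cite{Chang59}.

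For the product, to our knowledge, it has not been determined whether finitely many equations suffice. The closest results are of three kinds. First, non-isomorphic strict triples generate different varieties \cite{GWW03}. By counting, all but countably many of them have no finite basis, but this says nothing about any particular one. Second, a single monoid operation together with lattice operations can already fail to be finitely based, as shown by Repnitski\u{\i} \cite{Rep83} and by Aceto, \'Esik and Ing\'olfsd\'ottir \cite{AEI03}. Such a failure is not inherited by reducts or by expansions. Third, one expansion does restore a finite basis: the logic \L$\Pi$ \cite{EGM01}, which has truncated subtraction and division, is finitely axiomatized.

To see where the difficulty lies, consider product and coproduct alone. They are not idempotent and do not distribute over each other, so one might expect associativity and commutativity to be their only laws. However,
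\begin{equation}\label{eq:seven}
(x\oplus y)\cdot\big(y\oplus y(x\oplus xy)\big)\;=\;y(x\oplus y)\;\oplus\;xy(x\oplus y),
\end{equation}
where products bind more tightly than coproducts. Both sides expand to
\[
y\,(x+y-xy)\,\big(1+x(1-y)(1+y-xy)\big).
\]
Thus a series connection and a parallel connection, of seven components each, are equally reliable. The last factor of this polynomial takes values greater than $1$, so it is not the value of any term. Such hidden factors are also the source of the exotic identities in Tarski's high school algebra problem \cite{Gur90}.

We exploit them by arranging $n$ hidden factors and $n$ ordinary terms alternately around a cycle. Each hidden factor becomes a term when multiplied by either of its two neighbors. The cycle has two perfect matchings, so the product of all $2n$ polynomials can be written as a term in two ways. Our main result, Theorem~\ref{thm:main}, is that the resulting identity does not follow from the valid identities in fewer than $n/2$ variables. This remains true if the axioms may use negation, the lattice operations, tests for $0$ and $1$, and real constants. One argument therefore settles the finite basis question for the product triple, for the bare algebra $([0,1],\cdot,\oplus)$, and for every signature in between. In the language of networks, no finite list of reliability-preserving replacement rules connects all equally reliable series--parallel networks with typed components.

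Most of the work goes into excluding further coincidences like \eqref{eq:seven}, which might lead from one matching to the other in small steps. After that we follow the usual pattern of such proofs and build an algebra that satisfies all valid identities in few variables but not the cyclic one. It is obtained by splitting a single real number, and its complement, in two.

We complement the main theorem in two ways. Theorem~\ref{thm:others} shows that a large class of strict triples, including most of the standard parametric families, have no finite basis. Theorem~\ref{thm:char} shows that two inequalities nevertheless distinguish the product triple from every other strict triple. We do not decide the finite basis question for all strict triples, and our negative results do not cover quasi-identities.

Section~\ref{sec:background} recalls the standard facts we use. Section~\ref{sec:algebra} introduces the cyclic identities and states the main theorem. Section~\ref{sec:factors} classifies the factorizations of the cyclic product, Section~\ref{sec:model} constructs the countermodel, and Section~\ref{sec:proof} completes the proof. Other triples are treated in Section~\ref{sec:others} and the characterization in Section~\ref{sec:char}. Section~\ref{sec:conclusion} lists the remaining questions.

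\section{Mathematical Background}\label{sec:background}

We refer to \cite{BS81} for equational logic. An identity valid in an algebra is valid in its powers, subalgebras and homomorphic images. An identity derivable from a set $\Sigma$ holds in every model of $\Sigma$, and its derivation uses finitely many symbols. In the presence of $\wedge$, the inequality $\sigma\le\tau$ abbreviates the identity $\sigma=\sigma\wedge\tau$.

\begin{defi}
A \emph{basis} of an algebra is a set of valid identities from which all its valid identities are derivable. A basis is \emph{bounded} if, for some $k$, each of its members has at most $k$ distinct variables. In particular, every finite basis is bounded.
\end{defi}

Polynomial rings over $\mathbb{R}$ have unique factorization. We fix a monomial order and write $\lc(p)$ for the leading coefficient of $p$, with $\lc(0)=0$. Then $\lc(pq)=\lc(p)\lc(q)$. A polynomial \emph{involves} a variable if it has positive degree in it. We use three elementary facts.
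\begin{enumerate}[(1)]
\item A product of nonzero polynomials involves exactly the variables involved in its factors.
\item The units of a polynomial ring over an integral domain have degree $0$.
\item If $p$ and $q\neq0$ are coprime and do not involve the variable $\xi$, then $p+q\xi$ is irreducible.
\end{enumerate}

\begin{defi}[\cite{KMP00}]\label{def:triple}
A \emph{strict t-norm} is an operation on $[0,1]$ of the form $x*y=g^{-1}(g(x)+g(y))$, where $g:[0,1]\to[0,\infty]$ is a decreasing homeomorphism, called an \emph{additive generator}. A \emph{strict De Morgan triple} is an algebra $([0,1],\wedge,\vee,*,\neg,0,1)$, where $\wedge=\min$, $\vee=\max$, $*$ is a strict t-norm and $\neg$ is an order-reversing involution. Its t-conorm is the derived operation $\neg(\neg x*\neg y)$. The \emph{product triple} has $x*y=xy$ and $\neg x=1-x$.
\end{defi}

The map $x\mapsto e^{-g(x)}$ turns any strict t-norm into multiplication. Up to isomorphism, strict triples therefore differ only in their negations.

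\begin{thm}[H\"older, see \cite{Fuchs63}]\label{thm:holder}
Every Archimedean linearly ordered group embeds, as an ordered group, in the multiplicative group of positive reals.
\end{thm}

\section{The algebra $\PP$ and its cyclic identities}\label{sec:algebra}

\begin{defi}
The algebra $\PP$ has universe $[0,1]$, the operations $x\cdot y$, $\neg x=1-x$, $x\wedge y=\min(x,y)$ and
\[
\Delta x=\begin{cases}1&\text{if }x=1,\\ 0&\text{otherwise,}\end{cases}
\]
and a constant for every $c\in[0,1]$. It also has the dual operations
\begin{equation}\label{eq:duals}
x\oplus y=\neg(\neg x\cdot\neg y),\qquad x\vee y=\neg(\neg x\wedge\neg y),\qquad \nabla x=\neg\Delta\neg x .
\end{equation}
\end{defi}

Fix $n\ge3$ and variables $y$, $t$ and $x_i$, where the indices $i$ range over $\mathbb{Z}/n\mathbb{Z}$.

\begin{defi}\label{def:cyclic}
Consider the following terms over $\{\cdot,\oplus\}$:
\begin{gather*}
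v_i=x_i\oplus x_iy,\qquad r_i=y(x_i\oplus y),\qquad u_i=r_i\oplus t,\\
a_i=u_i\oplus u_ix_iv_{i+1},\qquad b_i=u_{i+1}\oplus u_{i+1}x_{i+1}v_i .
\end{gather*}
The $n$-th \emph{cyclic identity} is
\begin{equation}\tag{$E_n$}
a_1\cdot a_2\cdots a_n\;=\;b_1\cdot b_2\cdots b_n .
\end{equation}
\end{defi}

We use the same letters for these terms and for the polynomials they define. We also need the auxiliary polynomials
\[
f_i=1+y(1-x_i),\qquad s=(1-t)(1-y),\qquad e_i=1+s\,v_iv_{i+1}.
\]
The $e_i$ are the hidden factors mentioned in the introduction.

\begin{prop}\label{prop:valid}
We have $a_i=u_ie_i$ and $b_i=u_{i+1}e_i$. Hence $E_n$ is valid in $\PP$, and both of its sides define the polynomial
\[
z=\prod_i u_i\prod_i e_i .
\]
\end{prop}

\begin{proof}
Direct expansion gives
\begin{equation}\label{eq:basic}
v_i=x_if_i,\qquad 1-r_i=(1-y)f_i,\qquad 1-u_i=sf_i .
\end{equation}
Since $p\oplus pq=p\,(1+(1-p)q)$, we get $a_i=u_i(1+sf_ix_iv_{i+1})=u_ie_i$. Exchanging $x_i$ and $x_{i+1}$ gives the formula for $b_i$.
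\end{proof}

The next three sections prove the following theorem.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $n>2k$. Then $E_n$ is not derivable from the set of all identities of $\PP$ with at most $k$ variables.

Consequently, no reduct of $\PP$ in which product and coproduct are definable by terms has a bounded basis. This applies in particular to $([0,1],\cdot,\oplus)$, to $([0,1],\cdot,\neg)$ and to the product triple.
\end{thm}

\section{Factors of the cyclic product}\label{sec:factors}

Fix a finite set $C\subseteq[0,1]$ containing $0$ and $1$. Let $F$ be the least subset of $\mathbb{R}[x_1,\dots,x_n,y,t]$ that contains $C$ and the variables and is closed under products and under $p\mapsto1-p$. The polynomials of Definition~\ref{def:cyclic} belong to $F$, and so does $z$. In this section we determine all ways of writing $z$ as a product of members of $F$.

\begin{defi}
A polynomial is \emph{decomposable} if it is a product of two members of $F\setminus\{1\}$. A \emph{literal} is a polynomial $\xi$ or $1-\xi$, where $\xi$ is a variable.
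\end{defi}

\begin{lem}\label{lem:F}
Let $p\in F$.
\begin{enumerate}[\em(1)]
\item The polynomial $p$ maps the cube $[0,1]^{n+2}$ into $[0,1]$.
\item We have $|\lc(p)|\le1$. If $|\lc(p)|=1$ and $p=p_1p_2$ with $p_1,p_2\in F\setminus\{1\}$, then $p_1$ and $p_2$ are nonconstant and have leading coefficients $\pm1$.
\item If $p$ is neither a constant nor a literal, then $p$ or $1-p$ is decomposable.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (3), and the bound in (2), hold for the generators of $F$ and are preserved by both operations. For the bound, note that $\lc(1-p)=-\lc(p)$ unless $p$ is a constant in $[0,1]$. The rest of (2) follows because $\lc$ is multiplicative and $1$ is the only constant in $F$ of absolute value $1$.
\end{proof}

The polynomial $f_i=(1+y)-yx_i$ is irreducible. Each $u_i$ and each $e_i$ has the form $(1-q)+qt$, where $q\ne0$ does not involve $t$, and so is irreducible too. Among the variables $x_j$, the polynomial $u_i$ involves only $x_i$, and $e_i$ involves exactly $x_i$ and $x_{i+1}$. As $n\ge3$, no two of these $2n$ polynomials are proportional. All of them involve both $y$ and $t$, have leading coefficient $\pm1$, and are positive in the interior of the cube.

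\begin{defi}
A \emph{part} is a polynomial $d\in F\setminus\{1\}$ such that $z=dd'$ for some $d'\in F$. It is \emph{proper} if $d\neq z$.
\end{defi}

\begin{lem}\label{lem:balanced}
Every part has the form $d=\prod_{i\in I}u_i\prod_{j\in J}e_j$ with $|I|=|J|\ge1$.
\end{lem}

\begin{proof}
Let $z=dd'$. By Lemma~\ref{lem:F}(2), $\lc(d)=\pm1$. Unique factorization gives the stated form up to a sign, which is positive by Lemma~\ref{lem:F}(1).

Set $y=0$ and $x_i=1$ for all $i$. Then $d$ becomes $t^{|I|}(2-t)^{|J|}$. This function is at most $1$ on $[0,1]$ and equals $1$ at $t=1$. Its derivative there, which is $|I|-|J|$, is therefore nonnegative. The same argument for $d'$ gives $n-|I|\ge n-|J|$. So $|I|=|J|$, and this number is positive because $d\ne1$.
\end{proof}

We call $|I|$ the \emph{length} of $d$. A part is \emph{long} if its length is at least $2$. The following lemma is the heart of the proof. It says that the only parts which are nontrivial coproducts are the ones we started from.

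\begin{lem}\label{lem:key}
If $d$ is a part and $1-d$ is decomposable, then $d=a_j$ or $d=b_j$ for some $j$. In particular, $1-d$ is not decomposable when $d$ is long.
\end{lem}

\begin{proof}
Write $d$ as in Lemma~\ref{lem:balanced}, with length $m$, and suppose that it is none of the $a_j$, $b_j$. Then there are an index $l\in I$ and a factor $\pi$ of $d$, equal to some $u_i$ or $e_j$, that does not involve $x_l$. Indeed, if $m\ge2$ we take any $l\in I$ and $\pi=u_i$ with $i\in I\setminus\{l\}$. If $m=1$, then $d=u_le_j$ with $l\notin\{j,j+1\}$, and we take $\pi=e_j$. Let $R$ be the ring of real polynomials in the variables other than $x_l$.

Consider any factorization $1-d=pq$ with $p,q\in F\setminus\{1\}$. By Lemma~\ref{lem:F}(2), $p$ and $q$ are nonconstant with leading coefficients $\pm1$.

\medskip\noindent
\textbf{Step 1: one of $p$, $q$ lies in $R$.}
This is Eisenstein's argument. In $(R/\pi)[x_l]$ we have $pq=1$, so the images of $p$ and $q$ have degree $0$. If both $p$ and $q$ involved $x_l$, then $\pi$ would divide both of their top coefficients with respect to $x_l$. Hence $\pi^2$ would divide the top coefficient of $d$ with respect to $x_l$.

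That coefficient is the product of the top coefficients of the $u_i$ and $e_j$ occurring in $d$. Those that do not involve $x_l$ contribute $\pi$ exactly once. The others are among $u_l$, $e_{l-1}$ and $e_l$, whose top coefficients are $sy$, $-syv_{l-1}$ and $-syv_{l+1}$. By \eqref{eq:basic}, no irreducible factor of these three involves both $y$ and $t$, whereas $\pi$ does. So $\pi^2$ does not divide the top coefficient of $d$. We may therefore assume that $q\in R$.

\medskip\noindent
\textbf{Step 2: $m=1$ and $q=1-t$.}
Let $\kappa\in R$ be an irreducible factor of $q$. In $(R/\kappa)[x_l]$ we have $d=1$, so $u_l$ is a unit. Hence $\kappa$ divides $sy$, the coefficient of $x_l$ in $u_l$. Since $\lc(q)=\pm1$ and $q\ge0$ on the cube, it follows that
\[
q=y^{\alpha}(1-y)^{\beta}(1-t)^{\gamma}
\]
for some integers $\alpha,\beta,\gamma\ge0$, not all zero. On the cube we have $1-d=pq\le q$. Setting $x_i=0$ for all $i$ makes $e_j=1$ and $u_i=y^2\oplus t$, so that
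\[
1-(y^2\oplus t)^m\;\le\;y^{\alpha}(1-y)^{\beta}(1-t)^{\gamma}\qquad\text{for all }y,t\in[0,1].
\]
At $(y,t)=(0,0)$ this gives $\alpha=0$. At $(\frac12,0)$ it gives $\frac34\le2^{-\beta}$, so $\beta=0$ and $\gamma\ge1$. At $(0,\frac12)$ it gives $1-2^{-m}\le2^{-\gamma}$, so $m=\gamma=1$.

\medskip\noindent
\textbf{Step 3: the remaining case is impossible.}
We now have $d=u_le_j$ with $l\notin\{j,j+1\}$. Put $V=v_jv_{j+1}$, which does not involve $x_l$. From \eqref{eq:basic} we get $1-d=s(f_l-u_lV)$, and so
\[
p=(1-y)(f_l-u_lV).
\]
This member of $F$ involves both $y$ and $t$, so it is neither a constant nor a literal.

Suppose that $p=p_1p_2$ with $p_1,p_2\in F\setminus\{1\}$. Steps 1 and 2 apply to every decomposition of $1-d$, and in particular to $1-d=\big((1-t)p_1\big)\cdot p_2$. One of these two factors is then $1-t$, and it must be $p_2$. Symmetrically $p_1=1-t$. This is absurd, because $p$ involves $y$.

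By Lemma~\ref{lem:F}(3), $1-p$ is therefore decomposable, and by Lemma~\ref{lem:F}(2) it is reducible. Using $u_l=r_l+(1-y)f_l\,t$, we compute
\[
1-p\;=\;r_l\big(1+(1-y)V\big)\;+\;(1-y)^2f_lV\cdot t .
\]
The irreducible factors of the coefficient of $t$ are $1-y$, $f_l$ and those of $V$, namely $x_j$, $f_j$, $x_{j+1}$ and $f_{j+1}$. None of them divides the other coefficient:
\begin{itemize}
\item Modulo $1-y$, both $r_l$ and $1+(1-y)V$ are equal to $1$.
\item Modulo $f_l$ we have $r_l=1$. Also $f_l$ involves $x_l$, while $1+(1-y)V$ does not.
\item Modulo a factor of $V$ we have $1+(1-y)V=1$. Also that factor involves $x_j$ or $x_{j+1}$, while $r_l$ does not.
\end{itemize}
The two coefficients are thus coprime, and $1-p$ is irreducible. This contradiction proves the lemma.
\end{proof}

\begin{defi}
A polynomial has \emph{type $a$} if it equals $\prod_{j\in J}a_j$ for a nonempty proper subset $J$ of $\mathbb{Z}/n\mathbb{Z}$. \emph{Type $b$} is defined in the same way from the $b_j$.
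\end{defi}

\begin{prop}\label{prop:types}\leavevmode
\begin{enumerate}[\em(1)]
\item Every proper part has exactly one type.
\item If $z=pq$ with $p,q\in F\setminus\{1\}$, then $p$ and $q$ are proper parts of the same type.
\item If a proper part $d$ equals $pq$ with $p,q\in F\setminus\{1\}$, then $p$ and $q$ are proper parts of the same type as $d$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show, by induction on length, that every part $d$ is a product of polynomials $a_j$ and $b_j$. A part is neither a constant nor a literal, so Lemma~\ref{lem:F}(3) applies. If $d$ is decomposable, it is a product of two shorter parts. If $1-d$ is decomposable, we use Lemma~\ref{lem:key}.

Now let $z=d_1\cdots d_h$ with $h\ge2$ and all $d_i\in F\setminus\{1\}$, and expand every $d_i$ in this way. Since $e_j$ divides $z$ exactly once, exactly one of $a_j$, $b_j$ is used, and it is used once. Since $u_{j+1}$ divides $z$ exactly once, $b_j$ and $a_{j+1}$ are not both used. So if $b_j$ is used, then $b_{j+1}$ is used too. Going around the cycle, we find that all the $d_i$ have type $a$ or all have type $b$.

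No polynomial has both types. Indeed, $\prod_{j\in J}a_j=\prod_{j\in J'}b_j$ forces $J=J'=J'+1$, which is impossible for a nonempty proper subset. This proves (1) and (2). For (3), compare the factorizations $z=dd'$ and $z=pqd'$.
\end{proof}

\begin{rem}\label{rem:long}
It follows that a part of length $1$ involves exactly two of the variables $x_i$. A long part involves at least three of them and is decomposable. Hence, by Lemma~\ref{lem:key}, if $d$ is a long part then $1-d$ is not a long part.
\end{rem}

\section{Splitting a real number}\label{sec:model}

Choose a point $\theta\in(0,1)^{n+2}$ whose coordinates are algebraically independent over $\mathbb{Q}(C)$. Evaluation at $\theta$ is injective on $F$. Its image is a subalgebra of $\PP$, in the signature whose constants are restricted to $C$. We transfer the order and all the operations of this subalgebra to $F$.

\begin{defi}
The chain $\An$ is obtained from $F$ by replacing $z$ with two adjacent elements $z_a<z_b$, and $1-z$ with two adjacent elements $\bar z_b<\bar z_a$. Let $h:\An\to F$ be the map that merges these two pairs again. The operations of $\An$ are as follows.
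\begin{enumerate}[(1)]
\item Negation exchanges $z_a$ with $\bar z_a$ and $z_b$ with $\bar z_b$. Elsewhere it acts as in $F$.
\item The element $1$ is a two-sided unit for the product. Let $p,q\ne1$. If $h(p)h(q)=z$, then $p\cdot q$ is $z_a$ or $z_b$, according to the common type of $h(p)$ and $h(q)$. Otherwise $p\cdot q$ is the unique preimage of $h(p)h(q)$ under $h$.
\item The operation $\wedge$ is the minimum, $\Delta p$ is $1$ for $p=1$ and $0$ otherwise, and the constants are those of $F$. The operations $\oplus$, $\vee$ and $\nabla$ are given by \eqref{eq:duals}.
\end{enumerate}
\end{defi}

Clause (2) makes sense by Proposition~\ref{prop:types}(2), and because $1-z$ is not decomposable by Lemma~\ref{lem:key}. The map $h$ is a homomorphism. We write $\val(p)=h(p)(\theta)$ for the real number underlying $p\in\An$.

\begin{lem}\label{lem:fails}
The identity $E_n$ fails in $\An$.
\end{lem}

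\begin{proof}
Interpret each variable by itself. As $h$ is a homomorphism, the left side of $E_n$, however it is bracketed, is the product of two proper parts of type $a$. Its value is therefore $z_a$. Likewise, the right side has value $z_b$.
\end{proof}

We shall compare a computation in $\An$ with a real computation whose inputs have been moved slightly. The direction of the move is given by the following function.

\begin{defi}
The \emph{sign} $\chi:\An\to\{-1,0,1\}$ is $-1$ on $z_a$ and on the long proper parts of type $a$. It is $+1$ on $z_b$ and on the long proper parts of type $b$. For each of these elements $p$ we put $\chi(\neg p)=-\chi(p)$. All other elements have sign $0$.

An element $p\in\An$ is \emph{small} if $h(p)$ involves at most two of the variables $x_i$.
\end{defi}

By Remark~\ref{rem:long} the sign is well defined, small elements have sign $0$, and parts of length $1$ are small. In each of the two split pairs, the lower element has sign $-1$ and the upper element has sign $+1$.

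\section{Proof of the Main Theorem}\label{sec:proof}

Let $n>2k$, and let $\alpha$ assign elements of $\An$ to the variables $\xi_1,\dots,\xi_k$. Let $Z$ be the set of those $x_i$ that are involved in $h(\alpha(\xi_j))$ for some small $\alpha(\xi_j)$. Call $p\in\An$ \emph{covered} if every $x_i$ involved in $h(p)$ belongs to $Z$. Since $|Z|\le2k<n$, none of $z_a$, $z_b$, $\bar z_a$, $\bar z_b$ is covered.

For $\varepsilon>0$ define a real assignment by
\[
\alpha_\varepsilon(\xi_j)=\val(\alpha(\xi_j))+\varepsilon\,\chi(\alpha(\xi_j)).
\]
Elements of nonzero sign have underlying values in $(0,1)$, so $\alpha_\varepsilon$ takes values in $[0,1]$ when $\varepsilon$ is small enough. For a term $\tau$ in $\xi_1,\dots,\xi_k$ with constants from $C$, we write $\tau(\varepsilon)$ for its value in $\PP$ under $\alpha_\varepsilon$. Below, \emph{eventually} means for all sufficiently small $\varepsilon>0$.

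\begin{lem}\label{lem:track}
Let $p$ be the value of $\tau$ in $\An$ under $\alpha$.
\begin{enumerate}[\em(1)]
\item $\tau(\varepsilon)\to\val(p)$ as $\varepsilon\to0$.
\item If $p$ is small, then $p$ is covered and eventually $\tau(\varepsilon)=\val(p)$.
\item If $\chi(p)\ne0$, then eventually $\chi(p)\big(\tau(\varepsilon)-\val(p)\big)\ge0$. If moreover $p$ is not covered, this inequality is eventually strict.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $\tau$. The equations \eqref{eq:duals} hold in both algebras, so we may assume that $\tau$ does not contain $\oplus$, $\vee$ or $\nabla$. For variables the assertions follow from the definitions of $Z$ and $\alpha_\varepsilon$, and for constants they are trivial. In the other cases, $p_1$ and $p_2$ denote the values in $\An$ of the immediate subterms $\tau_1$ and $\tau_2$.

\medskip\noindent
\textbf{Case $\tau=\neg\tau_1$.}
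Negation preserves the set of variables involved. It reverses both the sign and the difference $\tau_1(\varepsilon)-\val(p_1)$. So all three assertions are inherited.

\medskip\noindent
\textbf{Case $\tau=\Delta\tau_1$.}
Here $p\in\{0,1\}$ is small and covered. If $p_1=1$, then eventually $\tau_1(\varepsilon)=1$ by (2). Otherwise $\val(p_1)<1$, and eventually $\tau_1(\varepsilon)<1$ by (1). In both cases, eventually $\tau(\varepsilon)=\val(p)$.

\medskip\noindent
\textbf{Case $\tau=\tau_1\wedge\tau_2$.}
If $p_1=p_2$, then $\tau_1(\varepsilon)$ and $\tau_2(\varepsilon)$ satisfy the same assertions, and so does their minimum. Otherwise assume that $p_1<p_2$. It suffices to show that eventually $\tau_1(\varepsilon)<\tau_2(\varepsilon)$. If $\val(p_1)<\val(p_2)$, this follows from (1). If not, $p_1$ and $p_2$ form a split pair. They are not covered and have signs $-1$ and $+1$. By (3), eventually
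\[
\tau_1(\varepsilon)<\val(p_1)=\val(p_2)<\tau_2(\varepsilon).
\]

\medskip\noindent
\textbf{Case $\tau=\tau_1\cdot\tau_2$.}
Assertion (1) is clear. If some $p_i$ is $0$ or $1$, then by (2) the real number $\tau_i(\varepsilon)$ is eventually $0$ or $1$ respectively, and all the assertions follow. So assume that $p_1,p_2\notin\{0,1\}$. Then $h(p)$ involves exactly the variables involved in $h(p_1)$ or $h(p_2)$. In particular, if $p$ is small then so are $p_1$ and $p_2$, which gives (2).

Suppose that $\chi(p)\ne0$. The polynomial $h(p)$ is decomposable, so by Lemma~\ref{lem:key} it is not of the form $1-d$ with $d$ a long part. Hence $h(p)$ is itself a long part. By Proposition~\ref{prop:types} and the definition of the product of $\An$, the elements $p_1$ and $p_2$ are proper parts, both of type $a$ if $\chi(p)=-1$ and both of type $b$ if $\chi(p)=+1$. For each $i$ there are two possibilities.
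\begin{itemize}
\item The part $p_i$ has length $1$. Then it is covered and eventually $\tau_i(\varepsilon)=\val(p_i)$.
\item The part $p_i$ is long. Then $\chi(p_i)=\chi(p)$ and (3) applies to it.
\end{itemize}
Thus each of the positive numbers $\tau_1(\varepsilon)$, $\tau_2(\varepsilon)$ either equals its limit or differs from it in the direction $\chi(p)$. The same then holds for their product. If $p$ is not covered, then some $p_i$ is not covered. This $p_i$ is long, its inequality is strict, and so is the inequality for the product.
\end{proof}

\begin{prop}\label{prop:few}
If $n>2k$, then $\An$ satisfies every identity of $\PP$ that has at most $k$ variables and constants from $C$.
\end{prop}

\begin{proof}
Let $\sigma=\tau$ be such an identity, and let $p$ and $q$ be the values of its sides under an assignment $\alpha$. Since $\sigma(\varepsilon)=\tau(\varepsilon)$, Lemma~\ref{lem:track}(1) gives $\val(p)=\val(q)$. If $p\ne q$, they form a split pair. By Lemma~\ref{lem:track}(3), the numbers $\sigma(\varepsilon)$ and $\tau(\varepsilon)$ then eventually lie strictly on opposite sides of $\val(p)$, a contradiction.
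\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $E_n$ has a derivation from identities of $\PP$ with at most $k$ variables. Let $C$ consist of $0$, $1$ and the constants in this derivation. By Proposition~\ref{prop:few}, the algebra $\An$ satisfies all the axioms used, and hence satisfies $E_n$. This contradicts Lemma~\ref{lem:fails}.

For the second assertion, suppose that a reduct defines product and coproduct and has a basis in at most $k\ge2$ variables. Take $n>2k$. The basis derives the translation of $E_n$ into the signature of the reduct. Together with the two identities defining product and coproduct, which have two variables each, it derives $E_n$. This contradicts the first assertion.
\end{proof}

\subsection{Remarks about rules of inference}\label{sec:rules}

For a finite set $\Gamma$ of terms, write $\Gamma\models\tau$ if $\bigwedge\Gamma\le\tau$ is valid in $\PP$, where $\bigwedge\emptyset=1$. This is the consequence relation that preserves degrees of truth. A Hilbert rule with premises $\Gamma$ and conclusion $\tau$ is \emph{sound} if $\Gamma\models\tau$.

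\begin{cor}
No finite set of sound Hilbert rules derives all the consequences $\sigma\models\tau$ between terms over $\{\cdot,\oplus\}$.
\end{cor}

\begin{proof}
Let $n\ge3$ exceed twice the number of variables in each rule. Suppose that the left side of $E_n$ is derivable from its right side, and let $C$ contain the constants of the derivation. By Proposition~\ref{prop:few}, every step preserves membership in $\{p\in\An: p\ge z_b\}$ under every assignment. But in the proof of Lemma~\ref{lem:fails} the premise has value $z_b$ and the conclusion has value $z_a$.
\end{proof}

Rules whose premises are equations behave differently. By Proposition~\ref{prop:valid}, the identities $u_{i+1}a_i=u_ib_i$ are valid, and each has four variables. Multiplying them and cancelling $\prod_iu_i$ yields $E_n$. Our argument therefore gives no information about calculi with a cancellation rule.

\section{Other strict De Morgan triples}\label{sec:others}

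The preceding proof depends on unique factorization of polynomials. When both lattice operations are in the signature, there is a second argument that needs only the behavior of the negation near $1$.

\begin{defi}
Let $\TT$ be a strict De Morgan triple with additive generator $g$, and let $\eta=g\circ\neg\circ g^{-1}$, a decreasing involution of $[0,\infty]$. We call $\TT$ \emph{slow} if, for every $0<\lambda<1$,
\begin{equation}\label{eq:slow}
\lim_{\delta\to0^+}\frac{\eta(\lambda\delta)}{\eta(\delta)}=1
\qquad\text{and}\qquad
\lim_{\delta\to0^+}\frac{\eta(\lambda\delta)-\eta(\delta)}{\delta}=\infty .
\end{equation}
\end{defi}

\begin{exa}
Let $\neg x=1-x$. If $e^{-g}$ has finite nonzero one-sided derivatives at $0$ and $1$, then $\eta(\delta)=\log(1/\delta)+c+o(1)$ for some constant $c$, and the triple is slow. This covers the product and the following two families \cite{KMP00}:
\[
e^{-g(x)}=\frac{\gamma^x-1}{\gamma-1}\quad(\text{Frank},\ \gamma\neq1),
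\qquad
e^{-g(x)}=\frac{x}{\gamma+(1-\gamma)x}\quad(\text{Hamacher}),
\]
where $0<\gamma<\infty$. The Acz\'el--Alsina generators $g(x)=(-\log x)^\gamma$ give $\eta(\delta)=(\gamma^{-1}\log(1/\delta)+o(1))^\gamma$, which also satisfies \eqref{eq:slow}.
\end{exa}

\begin{thm}\label{thm:others}
Let $\TT$ be a slow strict De Morgan triple, and let $n\ge7$ and $n>2k$. The inequality
\begin{equation}\label{eq:matrix}
\bigwedge_{j=1}^n\,(x_{1j}*\cdots*x_{nj})\;\le\;\bigvee_{i=1}^n\,(x_{i1}*\cdots*x_{in})
\end{equation}
is valid in $\TT$, but is not derivable from the identities of $\TT$ with at most $k$ variables. Hence $\TT$ has no bounded basis.
\end{thm}

The proof uses an ordered monoid that is representable by real numbers locally but not globally. This idea goes back to measurement theory \cite{SS58}, and the corresponding non-finite basis theorem without negation is due to Repnitski\u{\i} \cite{Rep83}. To accommodate negation we attach a reflected copy of the monoid, as in Jenei's rotation construction \cite{Jen03}, although with a different product.

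\begin{defi}
A \emph{positive monoid} is a commutative monoid $(M,+,0)$ with a linear order in which $+$ is monotone and $0$ is least. Its \emph{double} $M^{\pm}$ has elements $a^+$ and $a^-$ for $a\in M$. Every $a^-$ is below every $b^+$, and for $a<b$ we have $a^-<b^-$ and $b^+<a^+$. The constants are $1=0^+$ and $0=0^-$, negation exchanges $a^+$ and $a^-$, and
\[
a^+*b^+=(a+b)^+,\qquad a^+*b^-=b^-*a^+=b^-,\qquad a^-*b^-=0^- .
\]
We call $M$ \emph{real} if it is the image of a submonoid of $([0,\infty),+)$ under an order-preserving homomorphism.
\end{defi}

\begin{lem}\label{lem:double}
If $\TT$ is slow and $M$ is real, then $M^\pm$ satisfies all the identities of $\TT$.
\end{lem}

\begin{proof}
Doubling takes submonoids to subalgebras and order-preserving surjective homomorphisms to surjective homomorphisms. So we may assume that $M=[0,\infty)$. Use $g$ to identify $\TT$ with $[0,\infty]$, where the order is reversed, $*$ is addition and negation is $\eta$.

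Say that a sequence $\varphi=(\varphi_i)_{i\ge1}$ in $[0,\infty]$ \emph{represents} $a^+$ if $i\varphi_i\to a$, and that it represents $a^-$ if $\eta(\varphi)$ represents $a^+$. Every element of $M^\pm$ is represented, and no sequence represents two elements. It suffices to show that representation respects the operations, since $M^\pm$ is then a homomorphic image of a subalgebra of a power of $\TT$.

This is clear for the constants, negation, the lattice operations and products $a^+*b^+$. For the other products, let $i\varphi_i\to a$ and $i\psi_i\to b$.

For $a^+*b^-$, put $\psi'=\eta(\varphi+\eta(\psi))$. We must show that $i\psi'_i\to b$. As $\psi'_i\le\psi_i$, this is clear when $b=0$. If $b>0$, then $\varphi_i/\psi_i$ converges. Given $0<\lambda<1$, the second condition in \eqref{eq:slow} yields $\varphi_i+\eta(\psi_i)\le\eta(\lambda\psi_i)$ for large $i$. Thus $\lambda\psi_i\le\psi'_i\le\psi_i$ for large $i$, as required.

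For $a^-*b^-$, put $\psi'=\eta(\eta(\varphi)+\eta(\psi))$ and choose $c>\max(a,b)$. Given $0<\lambda<1$, the first condition in \eqref{eq:slow} yields, for large $i$,
\[
\eta(\varphi_i)+\eta(\psi_i)\;\ge\;2\eta(c/i)\;\ge\;\eta(\lambda c/i).
\]
Thus $i\psi'_i\le\lambda c$ for large $i$, and so $i\psi'_i\to0$.
\end{proof}

For $v\in\mathbb{Q}^{n\times n}$, let $\deg v$ be the sum of its entries and $\supp v$ the set of cells where it is nonzero. Let $M_n$ consist of the nonnegative integer matrices of degree at most $n$, together with an absorbing element $\infty$. Addition is that of matrices, except that sums of degree greater than $n$ are replaced by $\infty$. Let $R_i$ and $C_j$ be the indicator matrices of row $i$ and of column $j$.

\begin{lem}\label{lem:Mn}
For $n\ge7$, there is an order making $M_n$ a positive monoid such that:
\begin{enumerate}[\em(1)]
\item $C_j<R_i$ for all $i$ and $j$;
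\item every set of fewer than $n/2$ elements lies in a real submonoid.
\end{enumerate}
\end{lem}

\begin{proof}
View the cells as the edges of the complete bipartite graph on the $n$ rows and the $n$ columns. Call a set $S$ of cells \emph{sparse} if $|S|<n^2/2$. After deleting a sparse set $S$, some component has more than $n$ vertices. Otherwise, if the components have $m_1,m_2,\dots$ vertices, at most $\sum_c m_c^2/4\le n^2/2$ edges would remain. This large component is unique, and we denote its vertex set by $K(S)$. If $S\subseteq S'$ are sparse, then $K(S')\subseteq K(S)$.

Let $\Lambda$ be the space of rational matrices of degree $0$ of the form $v_{ij}=\varphi_i-\psi_j$. The pair $(\varphi,\psi)$ is a function on the vertices, determined by $v$ up to an additive constant. If $\supp v$ is sparse, this function is constant on $K(\supp v)$. Normalize it to vanish there, and put
\[
\omega(v)=\sum_i\varphi_i .
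\]
For matrices supported in a fixed sparse set $S$, this normalization is equivalent to vanishing on $K(S)$. Hence $\omega$ is linear on $\Lambda\cap\mathbb{Q}^S$. For $v=R_i-C_j$, the normalized function is $1$ on row $i$ and column $j$, and $0$ on the other $2n-2$ vertices. So $\omega(R_i-C_j)=1$.

Choose $\mathbb{Q}$-linear maps $w,w':\mathbb{Q}^{n\times n}\to\mathbb{R}$ with kernels $\Lambda$ and $0$ respectively. For distinct matrices $m,m'\in M_n$, the difference $v=m'-m$ has sparse support. Declare $m<m'$ if the first nonzero entry of
\[
\big(\deg v,\ w(v),\ \omega(v),\ w'(v)\big)
\]
is positive. The third entry is consulted only when $v\in\Lambda$. Put $\infty$ on top. Then $0$ is least and (1) holds.

Let $S$ be sparse and nonempty, and let $M_n(S)$ be the submonoid consisting of $\infty$ and the matrices supported in $S$. Extend $\omega$ linearly from $\Lambda\cap\mathbb{Q}^S$ to $\mathbb{Q}^S$, and consider on this space the linear map
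\[
L=\deg+\,\delta w+\delta^2\omega+\delta^3w' .
\]
Choose $\delta>0$ so small that two conditions hold. First, $m<m'$ is equivalent to $L(m)<L(m')$ for the finitely many matrices in $M_n(S)$. Second, the value of $L$ on the indicator of each cell of $S$ differs from $1$ by less than $1/(2n+1)$. By the second condition, every matrix in $\mathbb{N}^S$ of degree greater than $n$ has a larger value than every one of degree at most $n$.

Sending $L(m)$ to $m$ when $\deg m\le n$, and to $\infty$ otherwise, is therefore a well-defined order-preserving homomorphism from $L(\mathbb{N}^S)\subseteq[0,\infty)$ onto $M_n(S)$. Thus $M_n(S)$ is a real positive monoid.

Each matrix in $M_n$ has at most $n$ nonzero entries, so any set of fewer than $n/2$ elements lies in some $M_n(S)$. This is (2). As $n\ge7$, it applies to any three elements, which shows that the order on $M_n$ is linear and that addition is monotone.
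\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
For validity we may assume that $*$ is multiplication. The product of all the $x_{ij}$ is at least the $n$-th power of the left side of \eqref{eq:matrix} and at most the $n$-th power of the right side.

By Lemmas~\ref{lem:double} and~\ref{lem:Mn}(2), the algebra $M_n^\pm$ satisfies every identity of $\TT$ with at most $k$ variables. Interpret $x_{ij}$ as $m_{ij}^+$, where $m_{ij}$ is the indicator of the cell $(i,j)$. The two sides of \eqref{eq:matrix} become $\bigwedge_jC_j^+$ and $\bigvee_iR_i^+$. By Lemma~\ref{lem:Mn}(1) we have $R_i^+<C_j^+$ for all $i$ and $j$, so the inequality fails.
\end{proof}

\section{Two laws that characterize the product triple}\label{sec:char}

Finitely many identities cannot define the variety of the product triple, but they can identify the triple itself. The following inequalities say that an event of probability $w$ is divided into two cases, of relative probabilities $x$ and $\neg x$, up to an error of second order in $w$:
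\begin{equation}\label{eq:cases}
wx\oplus w(\neg x)\;\le\;w\;\le\;wx\oplus w(\neg x)\oplus ww .
\end{equation}
They hold in $\PP$. With $c=x(1-x)\le\frac14$, the left side is $w-cw^2$, and the right side exceeds $w$ by $w^2(1-w)\big(1-c(1+w)\big)\ge0$.

\begin{defi}
A \emph{strict chain} is a linear order with endpoints $0<1$, an order-reversing involution $\neg$, and a commutative monoid operation with unit $1$ and zero $0$, such that $x<y$ and $w>0$ imply $xw<yw$. It is \emph{Archimedean} if, whenever $x<y$ and $w>0$, we have $x^m\le wy^m$ for some $m\ge1$. The coproduct is defined as in \eqref{eq:duals}.
\end{defi}

The next theorem is in the spirit of Cox's derivation of the rules of probability \cite{Cox46,Hal99}. Cox's functional equation for negation involves division, whereas \eqref{eq:cases} uses only the operations of the chain. No continuity or density is assumed.

\begin{thm}\label{thm:char}
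An Archimedean strict chain satisfies \eqref{eq:cases} if and only if it embeds in the product triple. A strict De Morgan triple satisfies \eqref{eq:cases} if and only if it is isomorphic to the product triple.
\end{thm}

\begin{proof}
We have checked that \eqref{eq:cases} holds in the product triple. Conversely, let $A$ be an Archimedean strict chain satisfying it. The monoid $A\setminus\{0\}$ is cancellative and linearly ordered. Its group of fractions is Archimedean, because every element is at most $1/w$ for some $w>0$ in $A$. By Theorem~\ref{thm:holder}, we may assume that $A\subseteq[0,1]$, with the usual order and multiplication. For a strict triple we may take $A=[0,1]$.

For $w\in A\setminus\{1\}$ put $\ell(w)=-\log(\neg w)$. This function is increasing, is positive for $w>0$, and turns coproducts into sums. Fix $x\in A\cap(0,1)$. Let $\rho>0$ be the unique solution of
\begin{equation}\label{eq:rho}
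x^\rho+(\neg x)^\rho=1 .
\end{equation}
Put $\mu=\min(x,\neg x)$, and $G(w)=\ell(w)/w^\rho$ for $w\in A\cap(0,1)$. Applying $\ell$ to \eqref{eq:cases} and dividing by $w^\rho$ gives
\begin{equation}\label{eq:mean}
G(w)-w^\rho G(w^2)\;\le\;x^\rho G(wx)+(\neg x)^\rho G(w(\neg x))\;\le\;G(w).
\end{equation}
By \eqref{eq:rho}, the middle expression is a weighted mean.

The upper bound in \eqref{eq:mean} gives a sequence $w=w_0>w_1>\cdots$ tending to $0$, with $w_{i+1}/w_i\in\{x,\neg x\}$ and $G(w_i)\le G(w)$. Given $0<w'\le w$ in $A$, choose $i$ with $w_{i+1}<w'\le w_i$. Then $w_i<w'/\mu$ and $\ell(w')\le\ell(w_i)\le G(w)w_i^\rho$. Hence
\begin{equation}\label{eq:upper}
G(w')\le\mu^{-\rho}G(w)\qquad\text{whenever }0<w'\le w<1 .
\end{equation}
Taking $w'=w^2$ and using the lower bound in \eqref{eq:mean}, we obtain
\[
\max\big\{G(wx),\,G(w(\neg x))\big\}\;\ge\;\big(1-(w/\mu)^\rho\big)\,G(w).
\]
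Starting from $w_0=\mu^2$, this gives a geometrically decreasing sequence $(w_i)$ along which
\[
G(w_i)\;\ge\;G(w_0)\prod_{j\ge0}\big(1-(w_j/\mu)^\rho\big)\;>\;0 .
\]
Together with \eqref{eq:upper}, this shows that
\[
0\;<\;\limsup_{w\to0,\ w\in A}\ \frac{\ell(w)}{w^\rho}\;<\;\infty .
\]
At most one exponent $\rho$ has this property, so $\rho$ does not depend on $x$. By \eqref{eq:rho}, the map $x\mapsto x^\rho$ is then an embedding of $A$ in the product triple. It is surjective when $A=[0,1]$. If $A=\{0,1\}$, there is nothing to prove.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

Of the three basic De Morgan triples, the product triple is the only one without a finite basis. The obstruction is already present in the identities of product and coproduct, and it survives the addition of negation, lattice operations, tests and constants. For the signature of triples, the failure extends to every slow strict triple.

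Three questions remain open. The first is whether some strict De Morgan triple is finitely based. A natural test case is the Hamacher t-norm with parameter $0$ and the standard negation. There $\eta(\delta)=1/\delta$, so the triple is the algebra of resistances in series and in parallel, and it is not slow.

The second is whether finitely many quasi-identities valid in the product triple imply all its identities. As noted in Section~\ref{sec:rules}, cancellation proves the cyclic identities. Theorem~\ref{thm:char} does not answer this question, because the Archimedean property is not first-order.

The third concerns a fixed number of variables. The identity $E_n$ uses $n+2$ types of components. We do not know whether finitely many valid identities imply all the identities in one variable, that is, all coincidences between ordinary reliability polynomials of series--parallel networks.

\end{document}
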